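\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pizu}{$\Pi^0_1$\xspace}
\newcommand{\cantor}{\{0,1\}^\NN}

\title{Turing degrees of SFTs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeandel and Vanier showed that for every \pizu class $S$, some
two-dimensional SFT becomes recursively homeomorphic to $S\times\ZZ^2$ once a
computable set of points is removed. We give a short proof that uses no grid,
no tape and no moving head. The SFT draws horizontal bars across a fixed wedge,
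and the height of each bar encodes a whole state of the computation. All local
rules are given explicitly, and the removed points form finitely many orbits.
We also give a short proof, the same in every dimension, of their complementary
result: a subshift without computable points has points of distinct comparable
degrees.
\end{abstract}

Tilings have been used to simulate computations since the work of
Wang~\cite{Wang} and Berger~\cite{Berger}. Hanf~\cite{Hanf} found a tileset
whose tilings are non-computable as soon as they contain a prescribed tile, and
Myers~\cite{Myers} removed the need for this tile. From their constructions,
Simpson~\cite{Simpson} deduced that subshifts of finite type (SFTs) realize the
Medvedev degree of every non-empty \pizu class.

Realizing the set of Turing degrees of a class $S$ is more delicate, because
every tiling counts, including those in which the computation never starts.
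The main theorem of Jeandel and Vanier~\cite[Theorem~4.1]{JV} gives a tileset
in which these degenerate tilings form a computable set, while the others form
a recursive copy of $S\times\ZZ^2$. They run a Turing machine on a sparse grid,
obtained by superimposing two sets of forty tiles, and they list the degenerate
tilings of these sets.

Simpler constructions followed. Salo and T\"orm\"a~\cite{ST12,ST13} used
counter machines operated by a zig-zagging head. The closest to ours is that of
T\"orm\"a~\cite{Tthesis,T18}, who keeps a single counter, stored as the
distance from a wall to a pair of heads. The heads have separate routines for
adding, testing a value, testing a remainder, multiplying and dividing. The
border of the computation zone follows the counter, and the degenerate
configurations are controlled by arranging that the counter grows and by
examining which sweeps of a head they can contain. These works also achieve
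determinism and sharp Cantor-Bendixson ranks, which are not our goals.

Our simplification is to \emph{let the vertical coordinate be the counter}. A
machine state with code $n$ is just a horizontal bar at height $n$. This has
three effects.
\begin{itemize}
\item The computation zone does not depend on the computation. It is the
intersection of two half-planes, and the computation has a beginning whenever
both borders are present, because two non-parallel lines meet.
\item Tests need no routine, since each row knows its height modulo a constant.
\item The only operation left is to go from height $n$ to height $\rho n$. It
is enforced by one rule: every chain of arrows comes from outside the zone and
leads to a bar. The same rule forbids two bars in a degenerate configuration.
\end{itemize}
The resulting proof (Theorem~\ref{thm:main}) relies on one outside fact, the
universality of counter machines. The reader can check the SFT directly from its
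rules, with no implementation of signals left to supply.

Several ingredients are borrowed. Coding counters by prime powers is due to
Minsky~\cite{Minsky}, and computing with fractions selected by a remainder to
Conway~\cite{Conway}. Multiplying with lines of different slopes is classical
for cellular automata, see Mazoyer/Terrier~\cite{MT}. It is used
in~\cite{T18}, as is an extra factor that makes the counter grow. Monotone rows,
and cells cut into two differently colored triangles, are tools for
countability found in~\cite{ST13}.

Section~\ref{S:defs} fixes the terminology. Section~\ref{S:conway} turns a
\pizu class into a set of integer sequences, Section~\ref{S:wedge} draws these
sequences, and Section~\ref{S:with} derives the main theorem.
Section~\ref{S:without}, which is independent, reproves the obstruction found
in~\cite{JV} for classes without computable members.

\section{Preliminaries}\label{S:defs}

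\subsection{SFTs and tilings}

For a finite alphabet $\Sigma$, the space $\Sigma^{\ZZ^d}$ of
\emph{configurations} carries the product topology and the translations
$\sigma_v$, $v\in\ZZ^d$. The \emph{orbit} of a configuration is the set of its
translates. A \emph{subshift} is a closed translation-invariant set, and its
elements are its \emph{points}. It is an \emph{SFT} if it is defined by
finitely many rules, each involving finitely many cells and imposed at every
position. A non-empty subshift is \emph{minimal} if all its orbits are dense in
it. By compactness and Zorn's lemma, every non-empty subshift contains a
minimal one.

A \emph{tileset} is a finite set of unit squares with colored edges. Its
\emph{tilings} are the configurations in which adjacent edges match. Every SFT
over $\ZZ^2$ can be recoded as a tileset. Choose $k\ge2$ so that every rule fits
in a $k\times k$ square, take the legal $k\times k$ blocks as tiles, and color
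each edge with the $k-1$ rows or columns nearest to it. This gives a bijection
between points and tilings which commutes with translations and is locally
computable in both directions. We may therefore work with SFTs throughout.

For a countable compact space $C$, let $C^{(\alpha)}$ be the result of deleting
the isolated points $\alpha$ times, taking intersections at limit ordinals. The
\emph{Cantor-Bendixson rank} $CB(C)$ is the least $\alpha$ with
$C^{(\alpha)}=\emptyset$.

\subsection{Computability background}

A \emph{\pizu class} is the set of all $s\in\cantor$ that have no prefix in
$L$, for some computable set $L$ of words. A \emph{recursive homeomorphism} is
a bijection which is computed by an oracle machine and whose inverse is too.
It preserves Turing degrees. We write $x\le_T y$ when $y$ computes $x$.

A \emph{counter machine} has counters $c_1,\dots,c_k\in\NN$ and a program with
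lines $0,\dots,K$. Each line is of one of the forms ``increment $c_j$ and go to
$q'$'', ``if $c_j=0$ go to $q'$, otherwise decrement $c_j$ and go to $q''$'',
or ``halt''. Every computable function is computed by a counter
machine~\cite{Minsky}. We also allow \emph{choices}, that is, lines of the form
``go to $q'$ or to $q''$'' with $q'\ne q''$.

\section{\pizu classes and Conway systems}\label{S:conway}

The sequences we are going to draw come from a nondeterministic version of the
functions studied by Conway~\cite{Conway}.

\begin{definition}
A \emph{Conway system} is a periodic sequence $(F_n)_{n\in\ZZ}$ of finite,
possibly empty, sets of rational numbers greater than $2$. A \emph{run} is an
infinite sequence of integers $n_0=1,n_1,n_2,\dots$ such that
$n_{i+1}/n_i\in F_{n_i}$ for all $i$.
\end{definition}

\begin{lemma}\label{lem:conway}
Every \pizu class $S$ is recursively homeomorphic to the set of runs of a
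Conway system.
\end{lemma}

\begin{proof}
Let $L$ be a computable set of forbidden prefixes for $S$. Take a counter
machine which, started on line $0$ with all counters zero, sets $w$ to the
empty word and then repeats:
\begin{center}
halt if $w\in L$; otherwise choose a bit and append it to $w$.
\end{center}
It makes no other choices, and each round takes finitely many steps. Reading
off the chosen bits is thus a recursive homeomorphism from its infinite
executions onto $S$.

Pick distinct odd primes $p_1,\dots,p_k$, one per counter, and put
$M=2^Kp_1\cdots p_k$ and $P=2M+1$. If after $i$ steps the machine is on line
$q$ with counters $c_1,\dots,c_k$, encode these data by
\[
n=P^i\,2^q\,p_1^{c_1}\cdots p_k^{c_k}.
\]
They can be recovered from $n$, since $P$ is coprime to $M$. A step to line
$q'$ multiplies $n$ by a number of the form $P\,2^{q'-q}p_j^{\varepsilon}$ with
$\varepsilon\in\{-1,0,1\}$, which is at least $P/M>2$. The available
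multipliers depend only on $q$ and on which counters are zero, that is, only on
$\gcd(n,M)$. For any $n\in\ZZ$, let $F_n$ be the set of multipliers associated
in this way with $\gcd(n,M)$. This Conway system has period $M$, and its runs
are exactly the encodings of the infinite executions.
\end{proof}

\section{Producing bars in a wedge}\label{S:wedge}

Fix a Conway system of period $M$, and call \emph{ratios} the finitely many
elements of $\bigcup_nF_n$. Choose an integer $N\ge1$ such that
$v_\rho=N\rho/(\rho-1)$ is an integer for every ratio $\rho$, and let
$u_\rho=(v_\rho,1)$. Then
\begin{equation}\label{eq:slope}
N<v_\rho<2N,\qquad\text{and}\qquad v_\rho(m-n)=Nm\iff m=\rho n .
\end{equation}
In other words, the line of direction $u_\rho$ that enters the wedge
$\{(x,t):0\le x<Nt\}$ at height $n$ leaves it at height $\rho n$. We define an
SFT $X$ with two layers which draws this, as in Figure~\ref{fig:wedge}.

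\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=0.95,yscale=0.65]
\fill[black!15] (0,1)--(1,1)--(3,3)--cycle;
\fill[black!15] (0,3)--(3,3)--(7,7)--cycle;
\fill[black!15] (0,7)--(7,7)--(8.5,8.5)--(2.25,8.5)--cycle;
\draw (0,8.5)--(0,1);
\draw (1,1)--(8.5,8.5);
\draw[dotted] (0,1)--(0,0)--(1,1);
\draw[dashed] (0,1)--(3,3);
\draw[dashed] (0,3)--(7,7);
\draw[dashed] (0,7)--(2.25,8.5);
\foreach \h in {1,3,7}{\draw[line width=2pt] (0,\h)--(\h,\h);}
\draw[-latex] (0,2)--(1.41,2.94);
\draw[-latex] (2,2)--(0.59,1.06);
\draw[-latex] (0,4.2)--(4.795,6.94);
\draw[-latex] (0,5.6)--(2.345,6.94);
\draw[-latex] (5.667,5.667)--(1.105,3.06);
\draw[-latex] (4.333,4.333)--(2.105,3.06);
\draw[-latex] (4.25,8.5)--(2.09,7.06);
\draw[-latex] (6.75,8.5)--(4.59,7.06);
\node[left] at (0,1) {$n_0$};
\node[left] at (0,3) {$n_1$};
\node[left] at (0,7) {$n_2$};
\node[right] at (5,4.6) {$x=Nt$};
\end{tikzpicture}
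\caption{A run beginning with $1,3,7$. Chains of arrows go from a wall to a
bar. This forces each dashed line to join the left end of a bar to the right
end of the next one.}
\label{fig:wedge}
\end{figure}

The first layer is the \emph{frame}. It gives each cell two bits $\ell,r$ and a
\emph{clock} $\tau\in\ZZ/M\ZZ$, subject to
\begin{align*}
\ell(x+1,t)&\ge\ell(x,t), & r(x+1,t)&\le r(x,t), & \tau(x+1,t)&=\tau(x,t),\\
\ell(x,t+1)&=\ell(x,t), & r(x+N,t+1)&=r(x,t), & \tau(x,t+1)&=\tau(x,t)+1 .
\end{align*}
A frame is therefore described by $\tau(0,0)$ and by two numbers
$a,b\in\ZZ\cup\{\pm\infty\}$: we have $\ell=1$ exactly when $x\ge a$, and $r=1$
exactly when $x<b+Nt$. Each finite number among $a,b$ defines a \emph{wall}.
The cells with $\ell=r=1$ form the convex region
\[
W=\{(x,t)\in\ZZ^2: a\le x<b+Nt\}.
\]
A \emph{corner} is a cell of $W$ whose left and lower neighbors are outside
$W$. If there are two walls, $W$ is a wedge with exactly one corner, the first
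cell of its lowest row, and this row has at most $N$ cells. Otherwise there is
no corner, and $W$ is empty, the whole plane, or a half-plane bounded by a wall.

The second layer is \emph{blank} exactly outside $W$. Each cell of $W$ carries
either the symbol $\#$ or an \emph{arrow}, that is, one of the vectors
$\pm u_\rho$. We call $\rho$ the ratio of this arrow. There are four rules.
\begin{description}
\item[Row rule.] Two horizontally adjacent cells of $W$ carry the same symbol,
or else $u_\rho$ on the left and $-u_\rho$ on the right, for some $\rho$.
\item[Column rule.] The cell above a $\#$ with clock $\tau$ carries an arrow
with ratio in $F_\tau$. The cell above an arrow carries $\#$ or an arrow with
the same ratio.
\item[Arrow rule.] If a cell $z$ carries an arrow $u$, then $z+u$ carries $u$
or $\#$, and $z-u$ carries $u$ or is blank.
\item[Corner rule.] A corner carries $\#$, its clock is $1$, and the $N-1$
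cells to its right are in $W$.
\end{description}
This completes the definition of $X$. By the row rule, a non-empty row of $W$
either is filled with $\#$, in which case we call it a \emph{bar}, or is filled
with arrows of one ratio. A \emph{band} is a maximal sequence of consecutive
rows of arrows. By the column rule, every bar has a band directly above it,
and all arrows of a band have the same ratio.

The arrow rule has the following meaning. Start from an arrow and walk along
its line until the symbol changes, if it ever does. A walk forwards can only
stop on a $\#$, and a walk backwards can only stop on a blank.

\begin{lemma}\label{lem:arrow}
Let $z$ be a cell in a band of ratio $\rho$ lying directly above or below a
bar. Let $z'$ be the cell of the line $z+\ZZ u_\rho$ at the height of this bar.
The arrow at $z$ points towards $z'$ if and only if $z'\in W$.
\end{lemma}

\begin{proof}
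Walk from $z$ towards $z'$. The walk stops at $z'$ or earlier, since $z'$
carries no arrow. If it is a walk forwards, it stops on a $\#$. The band
contains none, so it stops at $z'$, and $z'\in W$. If it is a walk backwards,
it stops outside $W$, and $z'\notin W$ by convexity.
\end{proof}

This lemma governs both the points with a corner and those without one.

\begin{lemma}\label{lem:corner}
Listing the heights of the bars is a recursive homeomorphism from the set of
points of $X$ with a corner at $(0,1)$ onto the set of runs.
\end{lemma}

\begin{proof}
Consider such a point. By the corner rule, $a=b=0$, row $t$ has clock
$t\bmod M$, and row $1$ is a bar. Suppose that row $n$ is a bar. The band above
it has a ratio $\rho\in F_n$. Write $v=v_\rho$ and $u=u_\rho$. The line through
a cell $(x,t)$ of this band meets row $n$ at abscissa $x-v(t-n)$, which is less
than $Nn$ because $v>N$. By Lemma~\ref{lem:arrow}, the cell carries
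\begin{equation}\label{eq:fill}
u\quad\text{if }\ 0\le x<v(t-n),\qquad\qquad
-u\quad\text{if }\ v(t-n)\le x<Nt .
\end{equation}
In particular the cells $(v-1,n+1)$ and $(v,n+1)$, which are in $W$ because
$v<2N$, carry $u$ and $-u$ respectively. The walk forwards from the first one
cannot stay in $W$ forever, as $v>N$, so it reaches a $\#$. Hence there is a
next bar, say at height $m$. Applying Lemma~\ref{lem:arrow} to this bar and to
the same two cells gives
\[
v(m-n)-1<Nm\le v(m-n).
\]
So $v(m-n)=Nm$, and $m=\rho n$ by~\eqref{eq:slope}. By induction, the heights of
the bars form a run, and this run determines the point through~\eqref{eq:fill}.

Conversely, given a run, take the frame above, place bars at the heights of the
run, and fill the rows between consecutive heights $n$ and $m=\rho n$ according
to~\eqref{eq:fill}. The row and corner rules hold. So does the column rule,
since $\rho\in F_n$ and $m>2n\ge n+1$. For the arrow rule, note that a step by
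$\pm u$ preserves $x-vt$, and use~\eqref{eq:slope}:
\begin{itemize}
\item The arrows $u$ of the band and the bar at height $m$ make up the triangle
$0\le x<v(t-n)$, $t\le m$. From such an arrow, a step forwards stays in the
triangle. A step backwards reaches either another of its arrows or a cell with
$x<0$, which is blank.
\item The arrows $-u$ of the band and the bar at height $n$ make up the
triangle $v(t-n)\le x<Nt$, $t\ge n$. From such an arrow, a step forwards stays
in the triangle, as $v>N$. A step backwards reaches either another of its
arrows or a cell with $x\ge Nt$, which is blank.
\end{itemize}
Finally, \eqref{eq:fill} computes the point from the run, and the run can be
read in column $0$ of the point.
\end{proof}

\begin{lemma}\label{lem:nocorner}
The set $O$ of points of $X$ without a corner is a finite union of orbits. In
each of these points, the positions of each symbol are given by a Boolean
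combination of linear inequalities and congruences with integer coefficients.
\end{lemma}

\begin{proof}
There is at most one wall. If $W$ is empty, the point is determined by its
frame. Otherwise we are in one of three cases.
\begin{enumerate}
\item \emph{There is a bar.} Suppose there are two consecutive bars. Some line
parallel to the arrows between them meets both: take it far enough from the
wall, if there is one. By Lemma~\ref{lem:arrow}, an arrow on this line points
towards both bars, which is absurd. So the bar is unique, and
Lemma~\ref{lem:arrow} determines all arrows from the frame, the height of the
bar and the ratios of the two bands.
\item \emph{There is no bar and $W$ is a half-plane.} There is a single band,
and a walk forwards never leaves $W$. So all arrows equal $u_\rho$ if the wall
is on the left, and all equal $-u_\rho$ if it is on the right.
\item \emph{There is no bar and $W=\ZZ^2$.} There is a single band, and the
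second layer is invariant under $u_\rho$ by the arrow rule. Its row $0$ is
constant or switches once from $u_\rho$ to $-u_\rho$.
\end{enumerate}
All these descriptions have the stated form. Translate vertically to bring the
bar, if any, to height $0$. Then translate horizontally so that the wall, or the
switch in case~3, if any, passes through the origin. Only finitely many
possibilities remain.
\end{proof}

\section{\pizu classes with computable members and SFTs}\label{S:with}

We can now prove the main theorem of~\cite{JV}. Its first sentence is their
statement, in which the exceptional set is shown to consist of countably many
computable points. The second sentence is a stronger description of this set.

\begin{theorem}\label{thm:main}
For every \pizu class $S\subseteq\cantor$ there are a tileset, with set of
tilings $X$, and a computable set $O\subseteq X$ such that $X\setminus O$ is
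recursively homeomorphic to $S\times\ZZ^2$. More precisely, $O$ is a non-empty
subshift made of finitely many orbits of computable points, and one can decide
whether a given finite pattern occurs in $O$.
\end{theorem}

\begin{proof}
Take the Conway system given by Lemma~\ref{lem:conway}, and the corresponding
sets $X$ and $O$ of Section~\ref{S:wedge}. A point of $X\setminus O$ has exactly
one corner, which can be found by exhaustive search. After moving this corner
to $(0,1)$, we obtain a run by Lemma~\ref{lem:corner} and then a member $s$ of
$S$ by Lemma~\ref{lem:conway}. Map the point to $(s,z)$, where $z$ is the
position of its corner. By the same two lemmas, this is a recursive
homeomorphism onto $S\times\ZZ^2$.

The set $O$ is obtained by forbidding corners, so it is a subshift, and it
contains the points with $W=\emptyset$. By Lemma~\ref{lem:nocorner} it consists
of finitely many orbits of computable points. By that lemma again, the
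occurrence of a pattern amounts to the solvability of one of finitely many
explicit systems of linear inequalities and congruences over $\ZZ$, which is
decidable. Recoding $X$ as a tileset preserves all these properties.
\end{proof}

\begin{corollary}
The Turing degrees of the points of $X$ are those of the members of $S$
together with $\mathbf 0$. If $S$ has a computable member, in particular if $S$
is countable and non-empty, then $X$ and $S$ have the same Turing degrees.
\end{corollary}

\begin{proof}
Only the countable case needs an argument. A non-empty countable closed set
has an isolated member $s$. Fix a prefix of $s$ that isolates it. By
compactness, for each later position the wrong bit is eventually seen to
have no extension in $S$, so $s$ is computable.
\end{proof}

We also recover the bound on ranks of~\cite{JV}, with $3$ in place of $13$.
Small constants were already obtained by Salo and
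T\"orm\"a~\cite{ST13,Tthesis}, and the ranks of countable SFTs are
completely determined in~\cite{T18}.

\begin{corollary}
If $S$ is countable, then $X$ is countable and $CB(S)\le CB(X)\le CB(S)+3$.
\end{corollary}

\begin{proof}
Since $X\setminus O$ is open in $X$, the set $X^{(\alpha)}\setminus O$ is
homeomorphic to $S^{(\alpha)}\times\ZZ^2$ for every $\alpha$. It thus suffices
to show that $O^{(3)}=\emptyset$, which we read off the proof of
Lemma~\ref{lem:nocorner}. A point with both a bar and a wall is isolated in $O$
by a window around their junction. Every other point of $O$ has at most one of
the following: a bar, a wall, a line of switches. If it has one, a window
showing it isolates the point among these other points. Finitely many points
have none.
\end{proof}

\section{\pizu classes without computable members and subshifts}
\label{S:without}

The set $O$ cannot be dispensed with, because of the following theorem
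of~\cite[Section~5]{JV}. We keep their idea of coding a bit by comparing a
point with one of its translates. They show that both outcomes of the
comparison occur by lemmas on words and on quasiperiodic lines, treating
dimensions one and two separately; the version of Pavlov/Vanier~\cite{PV} uses
the same lemma on words. Here it is enough to take the least and the greatest
point of a compact set.

\begin{theorem}\label{thm:cone}
Let $A\subseteq\Sigma^{\ZZ^d}$ be an infinite minimal subshift and $x\in A$.
Every Turing degree above that of $x$ is the degree of a point of $A$.
\end{theorem}

\begin{proof}
Enumerate $\ZZ^d$ computably and order $\Sigma$, so that configurations become
sequences, ordered lexicographically. Let $[w]$ be the set of points of $A$
that begin with the word $w$. The non-isolated points of $A$ form a non-empty
subshift, so no point of $A$ is isolated. Hence, for $y\in[w]$, the open set
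$[w]\setminus\{y\}$ is non-empty and contains a translate of $y$.

The following algorithm therefore halts on input $w$ with any oracle $y\in[w]$.
It scans the pairs $(v,k)\in\ZZ^d\times\NN$ in a fixed computable order until
$\sigma_v y$ begins with $w$ and differs from $y$ at position $k$. It then
outputs the bit $\beta(w,y)=0$ if $y<\sigma_vy$, and $\beta(w,y)=1$ otherwise.
Let $e(w,y)$ be the shortest prefix of $y$ that is longer than $w$ and contains
all the letters it has read. Every point beginning with $e(w,y)$ gives the same
values of $\beta$ and $e$.

If $[w]$ is non-empty, it has a least and a greatest point by compactness. The
bit is $0$ at the former and $1$ at the latter. So each bit is obtained on a
non-empty open subset of $[w]$, and hence at some translate of $x$.

Let $s\in\cantor$ with $x\le_Ts$, and let $w_0$ be the empty word. Given $w_i$,
search for a translate $x'\in[w_i]$ of $x$ with $\beta(w_i,x')=s_i$, and put
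$w_{i+1}=e(w_i,x')$. The words $w_i$ converge to a point $y\in A$, and
$y\le_Ts$. Conversely $s_i=\beta(w_i,y)$ and $w_{i+1}=e(w_i,y)$ for all $i$, so
$s\le_Ty$.
\end{proof}

\begin{corollary}\label{cor:comparable}
In any dimension, a non-empty subshift without computable points has two points
whose Turing degrees are distinct and comparable.
\end{corollary}

\begin{proof}
It contains a minimal subshift. This one is infinite, since a configuration
with a finite orbit is periodic and hence computable. Apply
Theorem~\ref{thm:cone}.
\end{proof}

Jockusch and Soare~\cite{JS} constructed a non-empty \pizu class without
computable members, any two distinct members of which are Turing incomparable.
As observed in~\cite{JV}, Corollary~\ref{cor:comparable} implies that no
subshift has the same degrees as this class. Some exceptional orbits are
therefore unavoidable in Theorem~\ref{thm:main}, and finitely many always
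suffice.

\end{document}
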